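\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Piecewise quasicontinuous coefficients]{Fredholmness and Index of Singular Integral Operators
with Piecewise Quasicontinuous Coefficients on Composed Carleson Curves}
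\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a Fredholm criterion and an index formula for singular integral
operators with piecewise quasicontinuous matrix coefficients. The curve is an
arbitrary composed Carleson curve, and the space is an arbitrary reflexive Banach
function space on which the Cauchy singular integral operator is bounded. The
criterion compares the eigenvalues of a monodromy matrix with the indices of a
submultiplicative function, both taken along the same family of scales. For
Lebesgue and Nakano spaces with general weights the indices are computed
explicitly. In particular, Sarason's Fredholm criterion for Toeplitz operators
with piecewise quasicontinuous symbols is extended to all Muckenhoupt weights and
all Carleson curves.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma$ be a \textit{composed curve}: a union of finitely many oriented
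rectifiable simple arcs in $\C$, any two of which have at most endpoints in
common. Write $\Gamma(t,R):=\{\tau\in\Gamma:|\tau-t|<R\}$ for its
\textit{portions}. Throughout, $\Gamma$ is a \textit{Carleson curve}, which means
that the length of $\Gamma(t,R)$ is at most $CR$. Put
\[
(Sf)(t):=\frac{1}{\pi i}\,\mathrm{p.v.}\!\int_\Gamma\frac{f(\tau)}{\tau-t}\,d\tau,
\qquad P_\pm:=(I\pm S)/2 .
\]
Given a function space $X$ on $\Gamma$ and bounded $N\times N$ matrix functions
$a,b$, one wants to know when the \textit{singular integral operator}
$aP_++bP_-$ is Fredholm on $X^N$, and what its index is.

For piecewise continuous coefficients on Lebesgue spaces the answer is complete.
I.~Gohberg and N.~Krupnik \cite{GK92} treated Lyapunov curves and power weights.
I.~Spitkovsky \cite{Sp92} passed to arbitrary Muckenhoupt weights, and
A.~B\"ottcher and Yu.~I.~Karlovich \cite{BK97} to arbitrary Carleson curves.
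Composed curves were settled by these three authors together with C.~Bishop
\cite{BBKS99}. For Jordan curves, A.~Yu.~Karlovich carried a large part of this
theory over to rearrangement-invariant spaces \cite{K02}. In \cite{K03} he
considered scalar coefficients on an arbitrary weighted Banach function space
satisfying two axioms:
\begin{enumerate}
\item[(B)] $S$ is bounded on the space;
\item[(R)] the space is reflexive.
\end{enumerate}
He found necessary conditions for Fredholmness. Their sufficiency was proved for
Nakano spaces with special weights; see \cite{K03,K09,K10}.

A second line of work allows the jumps of the coefficients to oscillate.
D.~Sarason \cite{Sa77} built the Fredholm theory on $L^2$ of the circle for the
algebra $PQC$, which is generated by the piecewise continuous functions and the
bounded functions of vanishing mean oscillation. B\"ottcher and Spitkovsky
\cite{BSp91} extended it to $L^p$ with power weights. Slowly oscillating
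coefficients, curves, and weights were studied by B\"ottcher, Yu.~Karlovich, and
V.~S.~Rabinovich \cite{BKR00}, and Yu.~Karlovich has since treated $PQC$
coefficients for subclasses of Muckenhoupt weights. All these results require some
regularity of the curve and the weight. We know of no criterion for $PQC$
coefficients with an arbitrary Muckenhoupt weight, even on the circle, or on an
arbitrary Carleson curve, even in $L^2$.

In this paper we solve the problem for matrix coefficients in $PQC$, on every
composed Carleson curve, and on every Banach function space satisfying (B) and
(R). Let $\fM$ be the space of ways in which a slowly oscillating sequence of
scales can tend to zero. To $t\in\Gamma$ and $\eta\in\fM$ we attach a monodromy
matrix $G(t,\eta)$, which depends only on $a^{-1}b$, and two functions
$\alpha_{t,\eta}\le\beta_{t,\eta}$, which depend only on $\Gamma$ and $X$.
Theorem~\ref{th:main} says that $aP_++bP_-$ is Fredholm if and only if $a$ and $b$
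are invertible in $L^\infty$ and
\begin{equation}\label{eq:main}
-\frac{\arg\lambda}{2\pi}
+\theta\,\alpha_{t,\eta}\Big(\frac{\log|\lambda|}{2\pi}\Big)
+(1-\theta)\,\beta_{t,\eta}\Big(\frac{\log|\lambda|}{2\pi}\Big)\notin\Z
\end{equation}
for all $t$, $\eta$, all eigenvalues $\lambda$ of $G(t,\eta)$, and all
$\theta\in[0,1]$. Theorem~\ref{th:index} gives the index for coefficients with
finitely many jump points; these are dense in $PQC$. The criterion also covers
finite sums of products of such operators. We do not construct a symbol calculus
for the closed algebra that they generate.

The necessity proofs in \cite{Sp92,BK97,K03} use a global Wiener--Hopf
factorization of a local representative. Here a local representative describes the
coefficient only on a sparse family of scales, and we proceed differently. We cut
off the local solutions of the Riemann--Hilbert problem between two scales and
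estimate the error by the Cauchy--Green formula. This turns Fredholmness into a
pair of discrete Hardy inequalities, and these force an exponential dichotomy for
a weighted shift. Deriving a dichotomy from such inequalities is an idea going
back to O.~Perron, and related splittings for weighted shifts on lattices are
studied in \cite{AAK92}. The passage from $X$ to weighted $L^2$ spaces follows
D.~Rutsky \cite{Ru14} and Z.~Nieraeth \cite{Ni24}. The algebra of sequences in the
proof of the index formula is B.~Silbermann's; see \cite[Ch.~7]{BS06}.

The paper is organized as follows. Section~\ref{sec:spaces} contains the estimates
in $X$, and Section~\ref{sec:PQC} describes the coefficients. In
Section~\ref{sec:indices} we define the indices and prove the dichotomy lemma.
Necessity is proved in Section~\ref{sec:nec}, sufficiency in
Section~\ref{sec:suf}, and the index formula in Section~\ref{sec:index}. In
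Section~\ref{sec:Nakano} we compute the indices for weighted Lebesgue and Nakano
spaces.

\section{Banach function spaces over composed curves}\label{sec:spaces}
\subsection{Consequences of Axioms (B) and (R)}
Let $X$ be a Banach function space on $\Gamma$ in the sense of \cite[Ch.~1]{BS88},
with associate space $X'$. A weighted space $X_w$ with $w\in X$ and $1/w\in X'$ is
again a Banach function space \cite[Lemma~2.5]{K03}, so weights need no separate
notation. From now on $X$ satisfies (B) and (R). Then $X$ and $X'$ have absolutely
continuous norms, and smooth functions vanishing near the endpoints of the arcs
are dense in both. We identify $X^*$ with $X'$ by the pairing
$\int_\Gamma fy\,d\tau$, and we denote transposes by ${}^\top$.

Let $\av{f}_F$ be the mean of $f$ over $F$ with respect to length. Let $M$ be the
maximal operator over portions, $M_rf:=(M|f|^r)^{1/r}$, and let $\|\cdot\|_*$ be
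the $BMO$ seminorm over portions. We write $A\approx B$ if $A/B$ is bounded above
and away from zero.

By the Grothendieck--Krivine theorem, every bounded operator on $X$ extends to
$X(\ell^2)$. Hence the factorization theorem of N.~Kalton, E.~Lorist, and L.~Weis
applies to it and gives the following.

\begin{theorem}[{\cite[Theorem~2.3.1]{KLW23}}]\label{th:KLW}
Let $T$ be a bounded operator on a Banach function space $X$ with absolutely
continuous norm. There is a constant $C$ such that for all $f_0,f_1\in X$ one can
find a weight $v$ with
\[
\|vf_0\|_{L^2}\le C\|f_0\|_X,\qquad \|f_1\|_X\le C\|vf_1\|_{L^2},
\]
and $\|vTf\|_{L^2}\le C\|vf\|_{L^2}$ for all $f\in X$ with $vf\in L^2$.
\end{theorem}

\begin{lemma}\label{le:transfer}
The operator $S$ is bounded on $X'$, and $S^\top=-S$. There is an $r>1$ such that
$M_r$ is bounded on $X$ and on $X'$. For $h\in L^\infty$, the commutator $[S,h]$
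has norm at most $C\|h\|_*$ on both spaces.
\end{lemma}
\begin{proof}
By David's theorem, $S$ is a Calder\'on--Zygmund operator on the space of
homogeneous type $\Gamma$; see \cite[Ch.~4--5]{BK97}. So $S^\top=-S$ on bounded
functions. This extends to $X'$ by density, since $S$ is of weak type $(1,1)$.
Thus $X'$ also satisfies (B) and (R), and it suffices to consider $X$.

Let $v$ be any weight given by Theorem~\ref{th:KLW} for $T=S$. Call two portions
$F,F'$ of radius $R$ companions if their centers are at distance at least $10R$
and at most a fixed multiple of $R$. The Cauchy kernel is then nearly constant on
$F\times F'$. Hence $|S(f\,|d\tau|/d\tau)|\ge c\av{f}_F$ on $F'$ for $f\ge0$
supported in $F$, and so
\[
\|\chi_F/v\|_{L^2}\|v\chi_{F'}\|_{L^2}\le CR.
\]
Multiply this by the same inequality with $F$ and $F'$ exchanged, and use
$\|v\chi_{F'}\|_{L^2}\|\chi_{F'}/v\|_{L^2}\ge|F'|$. We get the $A_2$ condition for
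$v^2$ on small portions. Large portions are covered by boundedly many portions of
one fixed small radius, and any two of these have a common companion. Therefore
the $A_2$ constants of all the weights $v^2$ have a common bound.

Consequently there is an $r>1$ for which $M_r$ is uniformly bounded in the norms
$\|vf\|_{L^2}$. By the argument of Coifman, Rochberg, and Weiss \cite{CRW76}, the
same holds for $[S,h]/\|h\|_*$. Let $T_1$ be one of these operators, let
$f_0\in X$, and let $f_1$ be a bounded function with $0\le f_1\le|T_1f_0|$. Then
\[
\|f_1\|_X\le C\|vT_1f_0\|_{L^2}\le C\|vf_0\|_{L^2}\le C\|f_0\|_X,
\]
and the Fatou property completes the proof.
\end{proof}

We fix this $r$ and put $\delta:=1-1/r$.

\subsection{Sectors and annuli}
Fix $t\in\Gamma$. Finite plane graphs are tame. So $t$ has a neighborhood $\Omega$
that is mapped onto a disc by a homeomorphism taking $\Gamma\cap\Omega$ to $n\ge1$
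radii. Denote the corresponding arcs, in counter-clockwise order, by
$\Gamma_1,\dots,\Gamma_n$, and their characteristic functions by $\chi_j$. Put
$\eps_j:=1$ if $\Gamma_j$ is oriented away from $t$, and $\eps_j:=-1$ otherwise.
Let $D_j$ be the sector following $\Gamma_j$ for $1\le j<n$, and let $D_0$ be the
sector following $\Gamma_n$. Fix a branch $\ell(z)$ of $\log(z-t)$ in
$\Omega\setminus\Gamma_n$.

Choose $k_t$ so that $\Omega$ contains the disc $|z-t|\le2^{2-k_t}$. For
$k\ge k_t$ put
\[
\Omega_k:=\{z:2^{-k-1}\le|z-t|<2^{-k}\},\qquad \Delta_k:=\Gamma\cap\Omega_k,
\qquad \av{f}_k:=\av{f}_{\Delta_k}.
\]
Then $|\Gamma_j\cap\Delta_k|\approx2^{-k}$ for every $j$. Let
$\ell_k=-k\log2+i\vartheta_k$, where $\vartheta_k$ is the value of $\im\ell$ at
some point of $\Omega_k$. The next fact is known \cite[Ch.~1]{BK97}; we include
the short proof.

\begin{lemma}\label{le:log}
We have $|\ell-\ell_k|\le C$ on $\Omega_k$, and $|\ell_{k+1}-\ell_k|\le C$.
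\end{lemma}
\begin{proof}
Moving along circles about $t$, we reduce the claim to bounding the increment of
$\arg(\tau-t)$ on a subarc of $\Gamma_n$ whose ends are at distances in $[R/4,R]$
from $t$. By the Carleson condition, there are circles about $t$ with radii in
$(R/8,R/4)$ and in $(R,2R)$ that meet $\Gamma$ in boundedly many points. These
points cut the subarc into boundedly many pieces. The pieces between the circles
have total length at most $CR$, so they contribute a bounded amount. Every other
piece can be closed to a Jordan curve by a circular arc, so it contributes at most
$4\pi$.
\end{proof}

For a sequence $c=(c_k)$ put $c^\flat:=\sum_kc_k\chi_{\Delta_k}$. Define
\[
Ef:=\sum_k\av{|f|}_k\,\chi_{\Delta_k},\qquad
(Hf)(\tau):=\int_\Gamma\frac{|f(\sigma)|\,|d\sigma|}{\max\{|\sigma-t|,|\tau-t|\}} .
\]

\begin{lemma}\label{le:EH}
The operators $E$ and $H$ are bounded on $X$ and on $X'$. If $|u|\le1$ and
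$\av{|u|}_k\le\eps$ for all $k$, then
\[
\|E(uf)\|_X\le C\eps^\delta\|f\|_X,\qquad
\|uc^\flat\|_X\le C\eps^\delta\|c^\flat\|_X .
\]
\end{lemma}
\begin{proof}
The operator $E$ and the part of $H$ with $|\sigma-t|\le|\tau-t|$ are dominated by
$M$. The other part of $H$ is the adjoint of the first. H\"older's inequality
gives $E(uf)\le C\eps^\delta M_rf$. The last estimate follows by duality, because
$\int|uc^\flat y|\,|d\tau|=\int|c^\flat|E(uy)\,|d\tau|$.
\end{proof}

\subsection{The Cauchy--Green formula}
Put
\[
(\cC f)(z):=\frac1{2\pi i}\int_\Gamma\frac{f(\tau)\,d\tau}{\tau-z},\qquad
(\cT u)(z):=\frac1\pi\iint_\C\frac{u(x+iy)}{z-x-iy}\,dx\,dy .
\]
Superscripts $+$ and $-$ denote boundary values from the left and from the right,
so that $(\cC f)^\pm=\pm P_\pm f$. If $f$ is smooth and vanishes near the
endpoints of the arcs, then $\cC f$ is continuous up to $\Gamma$ from each side.

Let $\psi\in C_0^\infty(\C)$. Suppose that, near the support of $\psi$, a function
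$\Phi$ is holomorphic off $\Gamma$, continuous up to $\Gamma$ from each side, and
holomorphic at the endpoints of the arcs. Put
\[
\Psi:=\psi\Phi,\qquad f:=\Psi^+-\Psi^-,\qquad u:=\Phi\,\bar\partial\psi .
\]
Green's formula for rectifiable Jordan domains, applied locally, gives
$\Psi=\cC f+\cT u$. Therefore
\begin{equation}\label{eq:CG}
P_+f=\Psi^+-\cT u,\qquad
(P_++gP_-)f=\Psi^+-g\Psi^-+(g-I)\cT u
\end{equation}
for every matrix function $g$.

If $u$ is supported in $\bigcup\Omega_k$ and $|u|\le2^kc_k$ on $\Omega_k$, then
\[
|\cT u(\tau)|\le C\sum_k c_k\min\{1,2^{-k}/|\tau-t|\}\le C(Hc^\flat)(\tau).
\]
Hence
\begin{equation}\label{eq:T}
\|\cT u\|_X\le C\|c^\flat\|_X .
\end{equation}

\section{Piecewise quasicontinuous functions}\label{sec:PQC}
\subsection{Slowly oscillating sequences}
Write $(\nabla s)_k:=s_{k+1}-s_k$. Let $SO$ be the $C^*$-algebra of bounded
sequences with $\nabla s\to0$. Let $\fM$ be the compact space of its characters
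that vanish on null sequences. Thus $SO/c_0\cong C(\fM)$.

For $\eta\in\fM$, let $\cF_\eta$ be the filter of all sets $U\subset\N$ for which
some $s\in SO$ with $0\le s\le1$ and $\eta(s)=1$ vanishes off $U$. Let
$\cF_\infty$ be the filter of cofinite sets. Below, $\cF$ always denotes one of
these filters. Put
\[
U^{(m)}:=\{k: k+j\in U\text{ for all }|j|\le m\}.
\]

\begin{lemma}\label{le:filter}
{\rm (a)} We have $\cF_\infty\subset\cF_\eta$, and every $s\in SO$ tends to
$\eta(s)$ along $\cF_\eta$.

\noindent{\rm (b)} If $U\in\cF$, then $U^{(m)}\in\cF$.

\noindent{\rm (c)} If $U_1\cup U_2\in\cF$ and $|k_1-k_2|\ge2$ for all
$k_1\in U_1$, $k_2\in U_2$, then $U_1\in\cF$ or $U_2\in\cF$.
\end{lemma}
\begin{proof}
For $\cF_\infty$ everything is clear. For (a), use the sequence
$(1-|s-\eta(s)|/\eps)_+$. Now let $s$ be as in the definition of $\cF_\eta$. Then
$(2s-1)_+$ vanishes off $U^{(m)}$, with finitely many exceptions, which gives (b).
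In (c), the sequences $s\chi_{U_1}$ and $s\chi_{U_2}$ belong to $SO$. Their sum is
$s$ and their product is $0$, so $\eta$ takes the value $1$ on one of them.
\end{proof}

Fix a smooth $\phi\ge0$ supported in $(-1,1)$ with $\sum_{k\in\Z}\phi(k+x)=1$. For
a bounded sequence $s$ that vanishes for $k\le k_t+1$, put
\[
s^\sharp(z):=\sum_ks_k\,\phi(k+\log_2|z-t|).
\]
On $\Omega_k$, this function is a convex combination of $s_k$ and $s_{k+1}$, and
its gradient is at most $C2^k|\nabla s|_k$.

\subsection{The algebras $QC$ and $PQC$}
Let $QC$ be the $C^*$-algebra of bounded functions on $\Gamma$ whose mean
oscillation over $\Gamma(\tau,R)$ tends to zero as $R\to0$, uniformly in $\tau$.
It contains $C(\Gamma)$, and it contains $s^\sharp$ for $s\in SO$. Let $PC$ be the
algebra of bounded functions that have one-sided limits along each arc at every
point. The closed algebra generated by $PC$ and $QC$ is denoted by $PQC$.

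For $q\in QC$, let $q_R(\tau)$ be the mean of $q$ with respect to the measure
$(R-|\sigma-\tau|)_+|d\sigma|$. Then $q_R$ is continuous, and $\|q-q_R\|_*\to0$ as
$R\to0$ by Sarason's argument \cite{Sa75}.

\begin{lemma}\label{le:compact}
If $q\in QC$, then $[S,q]$ is compact on $X$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:transfer} we may assume that $q$ is continuous. By the
Hartogs--Rosenthal theorem we may assume that $q$ is rational. Then $[S,q]$ has
finite rank.
\end{proof}

For $a\in PQC$, let $a_{j,k}$ be the mean of $a$ over $\Gamma_j\cap\Delta_k$. Then
\begin{equation}\label{eq:means}
(a_{j,k})_k\in SO,\qquad \av{\chi_j|a-a_{j,k}|}_k\to0\quad(k\to\infty).
\end{equation}
Indeed, this is clear for $a\in PC$ and for $a\in QC$, and it is preserved by
sums, products, and uniform limits. Hence
\[
a\mapsto a_j(t,\eta):=\eta\big((a_{j,k})_k\big)
\]
is a character of $PQC$. Its restriction $\xi_{t,\eta}$ to $QC$ does not depend on
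$j$, and $\xi_{t,\eta}(s^\sharp)=\eta(s)$.

\subsection{Local representatives and monodromy}
Given invertible constant matrices $g_1,\dots,g_n$, let $g_0$ be the function
equal to $g_j$ on $\Gamma_j$ and to $I$ elsewhere. Put
\[
C_0:=I,\qquad C_j:=g_j^{\eps_j}\cdots g_1^{\eps_1},\qquad G:=C_n .
\]
We call $G$ the \textit{monodromy} of $g_0$. The monodromy of $(g_0^\top)^{-1}$ is
$(G^\top)^{-1}$.

If $e^{-2\pi i\Lambda}=G$, define
\begin{equation}\label{eq:Y}
Y(z):=C_je^{\ell(z)\Lambda}\qquad(z\in D_j,\ 0\le j<n).
\end{equation}
Then $Y^+=g_0Y^-$ on $\Gamma\cap\Omega\setminus\{t\}$. This is immediate on
$\Gamma_j$ for $j<n$. On $\Gamma_n$ it holds because the value of $\ell$ from
$D_{n-1}$ exceeds the value from $D_0$ by $2\pi i$.

For an invertible $g\in PQC^{N\times N}$, let $G(t,\eta)$ be the monodromy formed
from the matrices $g_j(t,\eta)$. For example, the scalar operator $aP_++P_-$ with
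$a\in PC$ on a Jordan curve corresponds to $g=1/a$, and then
$G(t,\eta)=a(t-0)/a(t+0)$.

\begin{lemma}\label{le:fibers}
Let $\xi$ be a character of $QC$ whose restriction to $C(\Gamma)$ is evaluation at
$t$. Let $I_\xi$ be the closed ideal of $PQC$ generated by $\ker\xi$. If
$g\in PQC^{N\times N}$ is invertible, then there are invertible matrices $g_j$
such that the entries of $g-g_0$ lie in $I_\xi$. Moreover, one of the following
holds.
\begin{enumerate}
\item[(i)] $\xi=\xi_{t,\eta}$ for some $\eta\in\fM$, and $g_j=g_j(t,\eta)$.
\item[(ii)] For every $\eps>0$ there is a $q\in QC$ supported in $\Gamma(t,\eps)$
with $0\le q\le1$, $\xi(q)=1$, and $\av{q}_k\le\eps$ for all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The quotient $PQC/I_\xi$ is spanned by the cosets of the $\chi_j$, which are
orthogonal idempotents with sum $1$. So $g\equiv\sum g_j\chi_j$. If
$\chi_j\notin I_\xi$, then $g_j$ is invertible. Otherwise we may take $g_j=I$.

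If $\xi=\xi_{t,\eta}$, then the characters $a\mapsto a_j(t,\eta)$ vanish on
$I_\xi$, and (i) follows. Otherwise $\xi$ lies outside the compact set
$\{\xi_{t,\eta}:\eta\in\fM\}$. Take $q\in QC$ with $0\le q\le1$ and $\xi(q)=1$
that vanishes on this set. Then $\av{q}_k\to0$. Multiplying $q$ by a continuous
cutoff function gives (ii).
\end{proof}

In case (ii) several arcs may still meet every neighborhood of $\xi$; this happens
at a cusp. We shall see that such characters impose no condition beyond the
invertibility of $g$.

\section{Indices of submultiplicative functions associated with filters}\label{sec:indices}
\subsection{Definitions and basic properties}
For $\mu\in\C$ put $\varphi_k(\mu):=|e^{\mu\ell_k}|$. By Lemma~\ref{le:log},
$\varphi_k(\mu)\approx|(z-t)^\mu|$ on $\Omega_k$. On finitely supported sequences
consider the norm and the shift
\[
\|c\|_\mu:=\Big\|\sum_kc_k\varphi_k(\mu)\chi_{\Delta_k}\Big\|_X,
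\qquad (Vc)_k:=c_{k-1}.
\]
Terms shifted below $k_t$ are dropped; only large $k$ will matter. For $m\in\Z$
put
\[
\rho_\mu(m,U):=\sup\big\{\|V^mc\|_\mu:\ \|c\|_\mu\le1,\
\operatorname{supp}c\subset U\big\},
\qquad
\rho_\mu(m,\cF):=\inf_{U\in\cF}\rho_\mu(m,U).
\]
A prime marks the same objects formed with $X'$.

We have $|\Delta_k|\varphi_k(\mu)\varphi_k(-\mu-1)\approx1$, and $E$ is bounded.
Hence the norm dual to $\|\cdot\|_\mu$ under the pairing $\sum c_kd_k$ is
equivalent to $\|\cdot\|'_{-\mu-1}$. Taking adjoints gives
\begin{equation}\label{eq:dual}
\rho_\mu(m,U)\approx\rho'_{-\mu-1}(-m,U+m),
\end{equation}
uniformly in $m$ and $U$.

For $m\ge0$ we have $|(V^{-m}c)^\flat|\le C2^{m/r}M_rc^\flat$. Using this in $X$
and in $X'$, together with \eqref{eq:dual}, we obtain
\begin{equation}\label{eq:zero}
\rho_0(m,U)+2^{-m}\rho_0(-m,U)\le C2^{-\delta m}\qquad(m\ge0).
\end{equation}
Lemma~\ref{le:log} gives
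\begin{equation}\label{eq:Lip}
|\log\rho_\mu(m,U)-\log\rho_{\nu}(m,U)|\le C|m|\,|\mu-\nu| .
\end{equation}
In particular, $V$ and $V^{-1}$ are bounded in each norm $\|\cdot\|_\mu$.

By Lemma~\ref{le:filter}(b), the function $m\mapsto\rho_\mu(m,\cF)$ is
submultiplicative on $\Z$. So the limits
\[
\alpha(\mu,\cF):=-\lim_{m\to+\infty}\frac{\log_2\rho_\mu(m,\cF)}{m},\qquad
\beta(\mu,\cF):=\lim_{m\to+\infty}\frac{\log_2\rho_\mu(-m,\cF)}{m}
\]
exist and are finite, and $\alpha\le\beta$. Moreover, $\alpha(\mu,\cF)>0$ if and
only if $\rho_\mu(m,\cF)<1$ for some $m>0$, and similarly for $\beta$. We define
the \textit{indicator functions}
\[
\alpha_{t,\eta}(x):=\alpha(ix,\cF_\eta),\qquad
\beta_{t,\eta}(x):=\beta(ix,\cF_\eta)\qquad(x\in\R).
\]
Clearly
\[
\alpha(\mu,\cF_\eta)=\re\mu+\alpha_{t,\eta}(\im\mu),\qquad
\beta(\mu,\cF_\eta)=\re\mu+\beta_{t,\eta}(\im\mu).
\]
Put
\[
\cN_{t,\eta}:=\{\mu\in\C:\ \alpha(\mu,\cF_\eta)>0,\ \beta(\mu,\cF_\eta)<1\}.
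\]
Thus \eqref{eq:main} holds for all $\theta\in[0,1]$ if and only if
$\lambda=e^{-2\pi i\mu}$ for some $\mu\in\cN_{t,\eta}$.

\begin{lemma}\label{le:N}
The set $\cN_{t,\eta}$ is convex and contains $0$, and the map
$\mu\mapsto e^{-2\pi i\mu}$ is injective on it. The set
$\{(\eta,\mu):\mu\in\cN_{t,\eta}\}$ is open in $\fM\times\C$. Finally,
$\cN'_{t,\eta}=-\cN_{t,\eta}$.
\end{lemma}
\begin{proof}
The number $\rho_\mu(m,U)$ is the norm, with respect to $\|\cdot\|_0$, of the
shift with weights $\varphi_{k+m}(\mu)/\varphi_k(\mu)$. The inequality
$\||f|^\theta|h|^{1-\theta}\|_X\le\|f\|_X^\theta\|h\|_X^{1-\theta}$ shows that its
logarithm is convex in $\mu$. So $\alpha$ is concave and $\beta$ is convex. By
\eqref{eq:zero}, $0\in\cN_{t,\eta}$. Injectivity follows from $\alpha\le\beta$.

A set $U\in\cF_\eta$ belongs to $\cF_{\eta'}$ for all $\eta'$ near $\eta$.
Together with \eqref{eq:Lip}, this gives openness. By \eqref{eq:dual},
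$\alpha'(-\mu,\cF)=1-\beta(\mu,\cF)$ and $\beta'(-\mu,\cF)=1-\alpha(\mu,\cF)$,
which is the last claim.
\end{proof}

\subsection{Hardy inequalities and dichotomy}
In a weighted $\ell^p$ space, the norm of a shift is attained on unit vectors. In
a general lattice it may depend on many distant scales at once. The next lemma
handles this by considering a counterexample of minimal support.

\begin{lemma}\label{le:dichotomy}
Let $\|\cdot\|:=\|\cdot\|_\mu$, and let $\|\cdot\|^*$ be the dual norm. Suppose
there are $U\in\cF$ and $C$ such that
\begin{equation}\label{eq:Hardy}
\|c\|\le C\|\nabla c\|,\qquad \|c\|^*\le C\|\nabla c\|^*
\end{equation}
for all finitely supported $c\ge0$ with support in $U$. Then $\alpha(\mu,\cF)>0$
or $\beta(\mu,\cF)<0$.
\end{lemma}
\begin{proof}
Let $K$ bound $V^{\pm1}$ in both norms. Fix $\gamma\in(0,1/6]$ with
$2\gamma^2(1+K^2)<1$. Define $\eps>0$ by $C(e^\eps-1)=1/2$.

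For $x\ge0$ supported in $U^{(m+1)}$, put $c:=\sum_{|j|\le m}e^{-\eps|j|}V^jx$.
Then $c\ge x$ and
\[
|\nabla c|\le(e^\eps-1)c+e^{-\eps m}(V^mx+V^{-m-1}x).
\]
We insert this in \eqref{eq:Hardy} and absorb the first term. For a large $m$,
which we now fix, we get
\begin{equation}\label{eq:three}
\|x\|\le\gamma\big(\|V^mx\|+\|V^{-m}x\|\big)
\end{equation}
for all $x$ supported in $U_0:=U^{(m+1)}$. The same holds for $\|\cdot\|^*$.

On sequences supported in a fixed finite subset of $U_0$, the norm
$\|V^my\|^*+\|V^{-m}y\|^*$ is dual to the norm
\[
\inf_{x=x_1+x_2}\max\{\|V^mx_1\|,\|V^{-m}x_2\|\}.
\]
So \eqref{eq:three} for $\|\cdot\|^*$ shows that the last expression is at most
$\gamma\|x\|$. Split the support of $x$ according to whether $|x_1|\ge|x_2|$. We
obtain a decomposition $x=x^s+x^u$ with disjoint supports such that
\begin{equation}\label{eq:split}
\|V^mx^s\|\le2\gamma\|x\|,\qquad \|V^{-m}x^u\|\le2\gamma\|x\| .
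\end{equation}

Let $e_k$ be the unit vectors, and put
\[
U_\pm:=\{k\in U_0:\|e_{k\pm m}\|\le2\gamma\|e_k\|\}.
\]
By \eqref{eq:split}, $U_0=U_+\cup U_-$. Suppose that $k\in U_+$, $k'\in U_-$, and
$|k-k'|\le1$. Then $\|e_{k-m}\|\le2\gamma K^2\|e_k\|$, and \eqref{eq:three} gives
$1\le2\gamma^2(1+K^2)$, which is false. By Lemma~\ref{le:filter}(c), one of the
sets $U_\pm$ belongs to $\cF$.

Assume that $U_+\in\cF$. We claim that $\|V^mx\|\le\frac12\|x\|$ for all $x$
supported in $U_+$. Otherwise take a counterexample $x$ whose support is minimal.
The support has at least two points. Splitting it into two proper subsets gives
$\|V^mx\|\le\|x\|$. By \eqref{eq:three} and \eqref{eq:split},
\[
\|x^u\|\le\gamma(1+2\gamma)\|x\|\le2\gamma\|x\| .
\]
So $x^u\ne x$. By minimality, $\|V^mx^u\|\le\frac12\|x^u\|\le\gamma\|x\|$. Hence
$\|V^mx\|\le3\gamma\|x\|\le\frac12\|x\|$, a contradiction.

Thus $\rho_\mu(m,\cF)\le1/2$ and $\alpha(\mu,\cF)>0$. If $U_-\in\cF$, the same
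argument with $V^{-1}$ in place of $V$ gives $\beta(\mu,\cF)<0$.
\end{proof}

\section{Necessary conditions for Fredholmness}\label{sec:nec}
\subsection{Invertibility of the coefficients}
Let $A$ be Fredholm on $X^N$. Then
$\|f\|\le C\|Af\|+C\sum_i|\int f\cdot y_i\,d\tau|$ with finitely many
$y_i\in(X')^N$. Since the $y_i$ have absolutely continuous norm,
\begin{equation}\label{eq:lower}
\|f\|\le C\|Af\|\quad\text{whenever the support of $f$ has sufficiently small length.}
\end{equation}

\begin{lemma}\label{le:elliptic}
Let $a,b\in(L^\infty)^{N\times N}$. If $A=aP_++bP_-$ is Fredholm, then $a$ and $b$
are invertible in $(L^\infty)^{N\times N}$.
\end{lemma}
\begin{proof}
Suppose that $a$ is not invertible, and let $\eps>0$. There are a unit vector $v$
and a compact set $F$ of small positive length on which $|av|<\eps$. We may assume
that $F$ lies in a neighborhood $W$ which $\Gamma$ cuts into two Jordan domains,
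$W^+$ on the left and $W^-$ on the right. Let $\omega$ map $W^+$ conformally onto
the unit disc. Then $|\omega|=1$ on $\Gamma\cap W$.

For $h\in C_0^\infty(W)$, apply \eqref{eq:CG} to $\Psi=h\omega^l\chi_{W^+}$. It
gives
\[
P_-(h\omega^l)=\cT(\omega^l\chi_{W^+}\bar\partial h),
\]
and this tends to zero uniformly as $l\to\infty$. By density,
$P_-(\chi_F\omega^l)\to0$ in $X$. So
\[
\|A(\chi_F\omega^lv)\|\le C\eps\|\chi_F\|_X+o(1).
\]
For small $\eps$ this contradicts \eqref{eq:lower}. For $b$, use $W^-$.
\end{proof}

Hence it suffices to study
\[
A_g:=P_++gP_-=I+(g-I)P_-,\qquad g:=a^{-1}b .
\]
Its transpose is $I+P_+(g^\top-I)$. In any ring, $1+xy$ is right (left) invertible
if and only if $1+yx$ is. Also,
\[
I+(g^\top-I)P_+=g^\top A_{\widetilde g},\qquad \widetilde g:=(g^\top)^{-1}.
\]
Therefore, modulo compact operators,
\begin{equation}\label{eq:transpose}
\begin{gathered}
A_g\text{ is left (right) invertible on }X^N\\
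\Longleftrightarrow\quad A_{\widetilde g}\text{ is right (left) invertible on }(X')^N .
\end{gathered}
\end{equation}

\subsection{Conditions on the monodromy}
\begin{theorem}\label{th:necessity}
Let $g$ be invertible in $(L^\infty)^{N\times N}$, and let $A_g$ be Fredholm. Let
$g_1,\dots,g_n$ be invertible matrices such that $\av{|g-g_0|}_k\to0$ along $\cF$.
If $e^{-2\pi i\mu}$ is an eigenvalue of the monodromy $G$, then
$\alpha(\mu,\cF)>0$ or $\beta(\mu,\cF)<0$.
\end{theorem}
\begin{proof}
Let $Gv=e^{-2\pi i\mu}v$ with $v\ne0$. Put $\Phi:=e^{\mu\ell}C_jv$ on $D_j$. As in
\eqref{eq:Y}, $\Phi^+=g_0\Phi^-$. Also $|\Phi|\approx\varphi_k(\mu)$ on
$\Omega_k$.

Given $\eps>0$, choose $U\in\cF$ with large minimum such that
$\av{|g-g_0|}_k\le\eps$ for $k\in U$. Let $c\ge0$ be finitely supported in
$U^{(1)}$. Apply \eqref{eq:CG} with $\psi=c^\sharp$. By \eqref{eq:T},
\[
\|\cT u\|_X\le C\|\nabla c\|_\mu .
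\]
We have $\Psi^+-g\Psi^-=\psi(g_0-g)\Phi^-$, and $|\psi-c_k|\le|\nabla c|_k$ on
$\Omega_k$. So Lemma~\ref{le:EH} gives
\[
\|A_gf\|\le C\eps^\delta\|c\|_\mu+C\|\nabla c\|_\mu .
\]
On the other hand, $\Psi^+=P_+f+\cT u$. Together with \eqref{eq:lower}, this gives
\[
\|c\|_\mu\le C\|\Psi^+\|+C\|\nabla c\|_\mu\le C\|A_gf\|+C\|\nabla c\|_\mu .
\]
The constants do not depend on $\eps$. Taking $\eps$ small, we obtain the first
inequality in \eqref{eq:Hardy}.

By \eqref{eq:transpose}, $A_{\widetilde g}$ is Fredholm on $(X')^N$. Its monodromy
$(G^\top)^{-1}$ has the eigenvalue $e^{-2\pi i(-\mu-1)}$. The same argument
therefore gives $\|c\|'_{-\mu-1}\le C\|\nabla c\|'_{-\mu-1}$ on a set in $\cF$.
This is the second inequality in \eqref{eq:Hardy}. Now apply
Lemma~\ref{le:dichotomy}.
\end{proof}

\section{Fredholm criterion}\label{sec:suf}
\subsection{A local parametrix}
In the next definition let $\Delta_{k_t-1}$ be the part of $\Gamma$ outside the
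annuli. Put $U_\theta:=\sum_ke^{ik\theta}\chi_{\Delta_k}I$. For an operator $T$
define
\[
T_j:=\frac1{2\pi}\int_0^{2\pi}e^{-ij\theta}U_\theta TU_{-\theta}\,d\theta
=\sum_k\chi_{\Delta_{k+j}}T\chi_{\Delta_k}I .
\]
Then $\|T_j\|\le\|T\|$. The group $U_\theta$ is strongly continuous on $X$ and on
$X'$, so $T_j$ is compact if $T$ is. Since $[S_j,q]=[S,q]_j$, the operators $S_j$
commute with $QC$ modulo compact operators.

\begin{lemma}\label{le:parametrix}
Let $g_1,\dots,g_n$ be invertible, and let $e^{-2\pi i\Lambda}=G$. Denote the
eigenvalues of $\Lambda$ by $\mu_1,\dots,\mu_N$. For every $m\ge3$ there is an
operator $B$, which is a finite sum of products of bounded multiplication
operators and operators $S_j$, with the following property. If $\min U>k_t+m+1$
and $f$ is supported in $\bigcup_{k\in U}\Delta_k$, then
\begin{equation}\label{eq:parametrix}
\|A_{g_0}Bf-f\|\le
Cm^N\sum_{i=1}^N\big(\rho_{\mu_i}(m,U)+2^{-m}\rho_{\mu_i}(-m,U)\big)\|Ef\|_X .
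\end{equation}
The constant $C$ does not depend on $m$, $U$, or $f$.
\end{lemma}
\begin{proof}
Let $Y$ be given by \eqref{eq:Y}. Choose smooth radial functions $\psi_k$ that
equal $1$ on $\Omega_{k+j}$ for $|j|<m$, vanish outside the annuli with
$|j|\le m$, and have gradient at most $C2^{k\pm m}$ on $\Omega_{k\pm m}$. Put
\[
\Phi_k:=Y\,\cC\big((Y^+)^{-1}\chi_{\Delta_k}f\big),\qquad
Bf:=\sum_{k>k_t+m+1}\psi_k(\Phi_k^+-\Phi_k^-).
\]
Then $\Phi_k^+-g_0\Phi_k^-=\chi_{\Delta_k}f$.

By Lemma~\ref{le:log}, the functions $e^{\ell_k\Lambda}(Y^+)^{-1}$ on $\Delta_k$
and $Y^\pm e^{-\ell_k\Lambda}$ on $\Delta_{k+j}$, $|j|\le m$, are bounded
uniformly in $k$. Hence
\[
B=wI+\sum_{|j|\le m}w_jS_j\widetilde wI
\]
with bounded matrix functions $w,w_j,\widetilde w$.

By density we may assume that $f$ is supported in finitely many $\Delta_k$.
Formula \eqref{eq:CG} holds for $\psi_k\Phi_k$. To see this, approximate
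$(Y^+)^{-1}\chi_{\Delta_k}f$ in $X^N$ by smooth functions supported near
$\Delta_k$, and note that these supports stay away from that of
$\bar\partial\psi_k$. Summing over $k$, we get
\[
A_{g_0}Bf=f+(g_0-I)\cT u,\qquad u:=\sum_k\Phi_k\,\bar\partial\psi_k .
\]

Let $z\in\Omega_{k\pm m}$ and $\sigma\in\Delta_k$. Lemma~\ref{le:log} and the
Jordan form of $\Lambda$ give
\[
|Y(z)Y^+(\sigma)^{-1}|\le
Cm^N\sum_i\varphi_{k\pm m}(\mu_i)/\varphi_k(\mu_i).
\]
Moreover, $|z-\sigma|\ge c2^{-k}$ for the upper sign, and $|z-\sigma|\ge c2^{m-k}$
for the lower sign. Put $x_k:=\av{|f|}_k$. Then $|u|\le2^kc_k$ on $\Omega_k$,
where
\[
c:=Cm^N\sum_i\varphi(\mu_i)\,\big(V^m+2^{-m}V^{-m}\big)\big(x/\varphi(\mu_i)\big).
\]
Since $\|x/\varphi(\mu_i)\|_{\mu_i}=\|Ef\|_X$, estimate \eqref{eq:T} yields
\eqref{eq:parametrix}.
\end{proof}

\subsection{The main theorem}
We use Allan's local principle \cite[Theorem~1.35]{BS06} in the following form.
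Let $\iota$ be a continuous unital homomorphism from $QC$ to the center of a
Banach algebra. For a character $\xi$ of $QC$, let $J_\xi$ be the closed ideal
generated by $\iota(\ker\xi)$. Then an element is right invertible if it is right
invertible modulo every $J_\xi$.

\begin{theorem}\label{th:main}
Let $\Gamma$ be a composed Carleson curve, and let $X$ be a reflexive Banach
function space on $\Gamma$ on which $S$ is bounded. Let $a,b\in PQC^{N\times N}$.
The operator $aP_++bP_-$ is Fredholm on $X^N$ if and only if the following two
conditions hold.
\begin{enumerate}
\item[(a)] The functions $a$ and $b$ are invertible in $(L^\infty)^{N\times N}$.
\item[(b)] For all $t\in\Gamma$ and $\eta\in\fM$, every eigenvalue $\lambda$ of
the monodromy $G(t,\eta)$ of $g=a^{-1}b$ satisfies \eqref{eq:main} for all
$\theta\in[0,1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{Necessity.} Condition (a) is Lemma~\ref{le:elliptic}. Since $PQC$ is a
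$C^*$-algebra, $g$ is an invertible element of $PQC^{N\times N}$. By
\eqref{eq:means} and Lemma~\ref{le:filter}(a), Theorem~\ref{th:necessity} applies
with $\cF=\cF_\eta$ and $g_j=g_j(t,\eta)$. Use it for all $\mu$ with
$e^{-2\pi i\mu}=\lambda$. These $\mu$ differ by integers. So the interval
$[\alpha(\mu,\cF_\eta),\beta(\mu,\cF_\eta)]$ contains no integer, which is (b).

\textit{Sufficiency.} By Lemma~\ref{le:N}, conditions (a) and (b) for $g$ and $X$
imply the same conditions for $\widetilde g$ and $X'$. By \eqref{eq:transpose}, it
is therefore enough to prove that $A_g$ is right invertible modulo compact
operators.

We work in the commutant of $QC$ in the Calkin algebra of $X^N$. It contains the
cosets of $S$, of the $S_j$, and of all bounded multiplication operators. Fix a
character $\xi$ of $QC$, and take $g_0$ from Lemma~\ref{le:fibers}. Then
$A_g\equiv A_{g_0}$ modulo $J_\xi$. We shall find $q\in QC$ with $\xi(q)=1$ and an
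operator $B$ as in Lemma~\ref{le:parametrix} such that
\begin{equation}\label{eq:small}
\|A_{g_0}BqI-qI\|\le1/2 .
\end{equation}
Since $qI\equiv I$ modulo $J_\xi$, this proves that $A_g$ is right invertible
modulo $J_\xi$.

Consider case (i) of Lemma~\ref{le:fibers}. By (b), we can choose $\Lambda$ with
all eigenvalues $\mu_i$ in $\cN_{t,\eta}$. Then $\rho_{\mu_i}(m,\cF_\eta)$ and
$2^{-m}\rho_{\mu_i}(-m,\cF_\eta)$ decay exponentially in $m$. So we can choose
first $m$ and then $U\in\cF_\eta$ to make the right side of \eqref{eq:parametrix}
at most $\|f\|/2$. Take $q=s^\sharp$, where $s\in SO$ vanishes off $U^{(1)}$,
$0\le s\le1$, and $\eta(s)=1$.

In case (ii), take any $\Lambda$ with $e^{-2\pi i\Lambda}=G$, and take $m=3$. For
the function $q$ of Lemma~\ref{le:fibers}, estimate \eqref{eq:parametrix} and
Lemma~\ref{le:EH} bound the norm in \eqref{eq:small} by $C\eps^\delta$. This is at
most $1/2$ for small $\eps$.
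\end{proof}

The theorem also decides the Fredholmness of every finite sum of products of $S$
and multiplications by $PQC$ matrices. Indeed, the operators
\[
\begin{pmatrix}T_0+T_1T_2&0\\0&I\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}T_0&T_1\\-T_2&I\end{pmatrix}
\]
differ by invertible triangular factors. Repeating this standard step leads to an
operator $aP_++bP_-$ with larger matrices.

\begin{corollary}\label{co:PC}
If $a,b\in PC^{N\times N}$, then $G(t,\eta)$ does not depend on $\eta$, and
Theorem~\ref{th:main} remains true with $\alpha_{t,\eta}(x)$ and
$\beta_{t,\eta}(x)$ replaced by $\alpha(ix,\cF_\infty)$ and
$\beta(ix,\cF_\infty)$.
\end{corollary}
\begin{proof}
For necessity, apply Theorem~\ref{th:necessity} with $\cF=\cF_\infty$. For
sufficiency, note that $\cF_\infty\subset\cF_\eta$. So the interval
$[\alpha,\beta]$ for $\cF_\eta$ is contained in the one for $\cF_\infty$.
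\end{proof}

\section{Index formula}\label{sec:index}
\subsection{Statement}
Divide $\Gamma$ into finitely many arcs $L$, and let $T$ be the set of their
endpoints. Let $PQC_T$ be the $C^*$-algebra of functions that agree on each $L$
with a function in $QC$. The union of these algebras is dense in $PQC$. For
$g\in PQC_T^{N\times N}$ and $t\notin T$, we have $G(t,\eta)=I$.

For $a\in PQC_T$ and $\tau\in L$, let $a^{(k)}(\tau)$ be the mean of $a$ over $L$
with respect to the measure $(2^{-k}-|\sigma-\tau|)_+|d\sigma|$. The function
$a^{(k)}$ is continuous on each $L$, and $a^{(k)}\to a$ boundedly almost
everywhere. Because mean oscillations vanish, the following quantities tend to
zero as $k\to\infty$:
\begin{equation}\label{eq:moll}
\|(ab)^{(k)}-a^{(k)}b^{(k)}\|_\infty,\qquad
|(a^{(k)}|_{\Gamma_j})(t)-a_{j,k}|,\qquad
\|q^{(k)}-q_{2^{-k}}\|_\infty .
\end{equation}
Here $a,b\in PQC_T$, $t\in T$, and $q\in QC$. In particular, if $g$ is invertible,
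then $g^{(k)}$ is invertible for large $k$.

Suppose that $A_g$ is Fredholm. By Theorem~\ref{th:main} and Lemma~\ref{le:N}, the
holomorphic functional calculus gives a unique matrix $\Lambda_t(\eta)$ such that
\[
e^{-2\pi i\Lambda_t(\eta)}=G(t,\eta),\qquad
\operatorname{sp}\Lambda_t(\eta)\subset\cN_{t,\eta}.
\]
By the openness statement in Lemma~\ref{le:N}, it depends continuously on $\eta$.
Hence there is a slowly oscillating sequence of matrices $\Lambda_{t,k}$ on which
each $\eta$ takes the value $\Lambda_t(\eta)$. We write $[\,\cdot\,]_L$ for the
increment along $L$.

\begin{theorem}\label{th:index}
Let $aP_++bP_-$ be Fredholm on $X^N$, and let $g=a^{-1}b\in PQC_T^{N\times N}$.
Then
\begin{equation}\label{eq:index}
\ind(aP_++bP_-)=\lim_{k\to\infty}\Big(\frac1{2\pi}\sum_L[\arg\det g^{(k)}]_L
-\sum_{t\in T}\re\tr\Lambda_{t,k}\Big).
\end{equation}
\end{theorem}

\subsection{Trivial monodromy}
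We first prove the formula when all the matrices $G(t,\eta)$ equal $I$. In this
case $A_g$ is Fredholm for every invertible $g$, because $0\in\cN_{t,\eta}$.

\begin{lemma}\label{le:classical}
Let $g$ be invertible and continuous on each $L$, and let all its monodromies
equal $I$. Then $\ind A_g=\frac1{2\pi}\sum_L[\arg\det g]_L$.
\end{lemma}
\begin{proof}
Both sides are integers, and they are constant under homotopies within this class
of functions. The set of tuples $(g_1,\dots,g_n)$ with monodromy $I$ is path
connected. So we may assume that $g=I$ near $T$. On each $L$, the function $g$ is
then a loop in $GL_N(\C)$. We may therefore assume that $N=1$ and $g=e^h$. Here
$h$ is smooth on each $L$, equals $0$ near its initial point, and equals
$2\pi i\kappa_L$ near its terminal point $e_L$, with $\kappa_L\in\Z$.

Put $\kappa:=\sum_L\kappa_L$, and consider the classical canonical function
\[
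Z(z):=\exp(\cC h(z))\prod_L(z-e_L)^{-\kappa_L}.
\]
It is holomorphic and nonzero at the points of $T$. The functions $Z^{\pm1}$ are
continuous up to $\Gamma$ from each side. We have $Z^+=gZ^-$, and
$Z(z)\sim z^{-\kappa}$ at infinity.

Let $\mathcal E$ be the space of all functions $\cC f+p$, where $f\in X$ and $p$
is a polynomial. Multiplication by $Z^{\pm1}$ preserves $\mathcal E$. For smooth
$f$ vanishing near $T$, this follows from the Cauchy--Green formula and
Liouville's theorem. For general $f$ it follows by density.

Thus $f\mapsto\Psi:=\cC f/Z$ maps $X$ bijectively onto the subspace of
$\mathcal E$ on which $\Psi=O(z^{\kappa-1})$, and $A_gf=Z^+(\Psi^+-\Psi^-)$. If
$\kappa\ge0$, the map $\Psi\mapsto\Psi^+-\Psi^-$ from this subspace to $X$ is onto
and has a kernel of dimension $\kappa$. If $\kappa<0$, it is injective, and its
range is defined by $|\kappa|$ moment conditions. In both cases the index is
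$\kappa$.
\end{proof}

\begin{lemma}\label{le:stable}
Let $g\in PQC_T^{N\times N}$ be invertible, and let all its monodromies equal $I$.
If $\|h_k-g^{(k)}\|_\infty\to0$, then $\ind A_{h_k}=\ind A_g$ for all large $k$.
\end{lemma}
\begin{proof}
Let $\mathbf B$ be the Banach algebra of bounded sequences of operators on $X^N$
that converge strongly together with their transposes. The sequences $(K+R_k)$
with $K$ compact and $\|R_k\|\to0$ form a closed ideal $\mathbf J$. By
\eqref{eq:moll}, the map $\iota(a):=(a^{(k)}I)+\mathbf J$ is a homomorphism on
$PQC_T$. By \eqref{eq:moll} and Lemma~\ref{le:transfer},
$[S,q^{(k)}]\to[S,q]$ in norm for $q\in QC$. So the commutant of $\iota(QC)$ in
$\mathbf B/\mathbf J$ contains $(A_{h_k})$ and the constant sequences $S$, $S_j$,
and $wI$ with $w$ bounded.

We repeat the proof of sufficiency in this commutant. Fix $\xi$, lying over $t$.
The proof of Lemma~\ref{le:fibers} works inside $PQC_T$, and
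$\iota(\chi_L)=(\chi_LI)+\mathbf J$. Hence $(A_{h_k})$ equals a constant sequence
$A_{g_0}$ modulo $J_\xi$. We need \eqref{eq:small} with $q^{(k)}$ in place of $q$,
for all large $k$.

In case (i), take $\Lambda=0$. By \eqref{eq:zero}, one large $m$ works for all
$U$, so $q$ may be any continuous cutoff function with small support. In case
(ii), Fubini's theorem shows that $\av{q}_l\le\eps$ for all $l$ implies
$\av{q^{(k)}}_l\le C\eps$ for all $l$ and all large $k$. So the previous estimate
holds uniformly in $k$.

Thus $(A_{h_k})$ is right invertible modulo $\mathbf J$. The argument that gave
\eqref{eq:transpose} shows that it is also left invertible.

Choose finite rank operators $K_1,K_2$ for which
\[
\widehat A:=\begin{pmatrix}A_g&K_1\\K_2&0\end{pmatrix}:
X^N\oplus\C^{d_1}\to X^N\oplus\C^{d_2}
\]
is invertible. Define $\widehat A_k$ in the same way from $A_{h_k}$. Suppose that
$\widehat A_kx_k\to0$ along a subsequence, with $\|x_k\|=1$. Every weak limit
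point of $x_k$ lies in $\ker\widehat A$, so $x_k\to0$ weakly. Applying the left
inverse modulo $\mathbf J$, we get $x_k\to0$ in norm, a contradiction. The same
argument applies to the transposes. Hence $\widehat A_k$ is invertible for large
$k$, and $\ind A_{h_k}=d_2-d_1=\ind A_g$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:index}}
Suppose first that all monodromies equal $I$. Then $\Lambda_{t,k}\to0$. By
\eqref{eq:moll}, the monodromies of $g^{(k)}$ tend to $I$. A correction of uniform
norm $o(1)$ turns $g^{(k)}$ into a function $h_k$ as in Lemma~\ref{le:classical}.
Now Lemmas~\ref{le:classical} and~\ref{le:stable} give \eqref{eq:index}.

In general, we may assume that $\Lambda_{t,k}=0$ for small $k$. The corresponding
functions $\Lambda_t^\sharp\in QC^{N\times N}$, $t\in T$, then have small disjoint
supports. For $s\in[0,1]$ define $g_s$ by changing $g$ only on the last arc
$\Gamma_n$ at each $t\in T$, where we put
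\[
g_s^{\eps_n}:=e^{2\pi is\Lambda_t^\sharp}g^{\eps_n}.
\]
This is a continuous path of invertible elements of $PQC_T^{N\times N}$. The
monodromy of $g_s$ at $(t,\eta)$ is $e^{-2\pi i(1-s)\Lambda_t(\eta)}$. The set
$\cN_{t,\eta}$ is convex and contains $0$. So, by Theorem~\ref{th:main}, all the
operators $A_{g_s}$ are Fredholm, and they have the same index.

Let $\kappa_k(s)$ be the expression under the limit in \eqref{eq:index}, formed
from $g_s$ and $(1-s)\Lambda_{t,k}$. For large $k$ it is continuous in $s$. Modulo
$2\pi\Z$, the sum of the increments equals minus the sum over $t\in T$ of the
arguments of the determinants of the monodromies of $g_s^{(k)}$. By
\eqref{eq:moll}, the determinant at $t$ is
$e^{-2\pi i(1-s)\tr\Lambda_{t,k}}+o(1)$. Hence the distance from $\kappa_k(s)$ to
$\Z$ tends to zero, uniformly in $s$. It follows that
$\kappa_k(0)-\kappa_k(1)\to0$. By the first part of the proof,
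$\kappa_k(1)\to\ind A_{g_1}=\ind A_g$. \qed

\section{Weighted Lebesgue and Nakano spaces}\label{sec:Nakano}
\subsection{Explicit indicator functions}
Let $p:\Gamma\to(1,\infty)$ be continuous, with
\[
|p(\tau)-p(t)|\le A/(-\log|\tau-t|)\qquad(|\tau-t|\le1/2).
\]
Let $w$ be a weight with $w\in L^{p(\cdot)}$ and $1/w\in L^{p'(\cdot)}$. The
Nakano space $X=L^{p(\cdot)}_w$, with norm $\|fw\|_{L^{p(\cdot)}}$, is then a
reflexive Banach function space \cite[Section~2]{K03}. We assume that $S$ is
bounded on it. For constant $p$, this means exactly that $w$ is a Muckenhoupt
weight \cite[Theorem~4.15]{BK97}. Put
\[
\lambda_k(x):=\av{\log w}_k-x\vartheta_k\qquad(x\in\R).
\]

\begin{theorem}\label{th:Nakano}
For $X=L^{p(\cdot)}_w$ and every filter $\cF$ as above,
\begin{align*}
\alpha(ix,\cF)&=\frac1{p(t)}+\lim_{m\to\infty}\ \liminf_{\cF}\
\frac{\lambda_k(x)-\lambda_{k+m}(x)}{m\log2},\\
\beta(ix,\cF)&=\frac1{p(t)}+\lim_{m\to\infty}\ \limsup_{\cF}\
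\frac{\lambda_k(x)-\lambda_{k+m}(x)}{m\log2},
\end{align*}
where the inner limits are taken in $k$ along $\cF$.
\end{theorem}
\begin{proof}
We have $|p-p(t)|\le C/k$ on $\Delta_k$. Let
$s_k:=\|f\chi_{\Delta_k}\|_{L^{p(\cdot)}}\le1$, and let
$m_k:=\int_{\Delta_k}|f|^{p(\tau)}|d\tau|$. If $s_k\ge2^{-k}$, then
$m_k\approx s_k^{p(t)}$. Otherwise both numbers are at most $2^{-k}$. Summing over
$k$ and using homogeneity, we find that
\[
\|f\|_{L^{p(\cdot)}}\approx\|(s_k)\|_{\ell^{p(t)}}
\]
for $f$ supported in $\bigcup\Delta_k$. Similarly,
$\|\chi_{\Delta_k}\|_{L^{p(\cdot)}}\approx2^{-k/p(t)}$, and the same holds for
$p'$.

The inequalities of Jensen and H\"older now give
\[
\|w\chi_{\Delta_k}\|_{L^{p(\cdot)}}\ge c\,2^{-k/p(t)}e^{\av{\log w}_k},\qquad
\|\chi_{\Delta_k}/w\|_{L^{p'(\cdot)}}\ge c\,2^{-k/p'(t)}e^{-\av{\log w}_k}.
\]
The product of the left sides is at most $C2^{-k}$, because $E$ is bounded on $X$.
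So both inequalities are equivalences.

Hence $\|\cdot\|_{ix}$ is equivalent to the $\ell^{p(t)}$ norm with weight
$2^{-k/p(t)}e^{\lambda_k(x)}$. Therefore
\[
\rho_{ix}(m,U)\approx2^{-m/p(t)}\sup_{k\in U}e^{\lambda_{k+m}(x)-\lambda_k(x)}
\]
uniformly in $m$ and $U$, and the formulas follow.
\end{proof}

\subsection{Special cases}
Take $p=2$, $w=1$, and the unit circle. Then $\alpha_{t,\eta}=\beta_{t,\eta}=1/2$,
and \eqref{eq:main} says that no eigenvalue of $G(t,\eta)$ is negative. For $N=1$
this is Sarason's criterion \cite{Sa77}. A power weight $|\tau-t|^\lambda$ on a
smooth curve gives the constant $1/p+\lambda$, as in \cite{BSp91}.

On a Jordan curve we have $\log w\in BMO(\Gamma,t)$ \cite[Theorem~5.9]{K03}. So
$\lambda_k(x)$ differs by a bounded amount from the mean of
$\log w-x\arg(\tau-t)$ over $\Gamma(t,R)$ for $R\approx2^{-k}$. Thus, for
$\cF=\cF_\infty$, the limits in Theorem~\ref{th:Nakano} are the indicator
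functions $\alpha_t(x)$ and $\beta_t(x)$ of \cite{BK97,K03}. In particular,
Corollary~\ref{co:PC} shows that the conditions of \cite[Theorem~8.1]{K03} are
also sufficient.

For oscillating jumps, the indices along $\cF_\infty$ do not give the right
answer.

\begin{example}
Let $\Gamma$ be the unit circle, $t=1$, and $p=2$. Let $s\in SO$ with
$0\le s\le1/3$. Choose signs $\sigma_k=\pm1$ so that, for each $m$, runs of $m$
plus signs and runs of $m$ minus signs both occur with bounded gaps. Let $w$ equal
$w_k$ on $\Delta_k$ and $1$ elsewhere, where $w_k/w_{k+1}=2^{\sigma_ks_k}$. Then
$w$ is a Muckenhoupt weight. Every set in $\cF_\eta$ contains arbitrarily long
intervals, so Theorem~\ref{th:Nakano} gives
\[
\alpha_{t,\eta}=\tfrac12-\eta(s),\qquad \beta_{t,\eta}=\tfrac12+\eta(s).
\]

Let $\gamma\in SO$ with $0\le\gamma\le1/2$, and put
$a(e^{i\theta}):=\exp(i\theta\gamma^\sharp(e^{i\theta}))$ for $0<\theta<2\pi$. By
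Theorem~\ref{th:main}, the operator $aP_++P_-$ is Fredholm on $L^2_w$ if and only
if
\[
\limsup_{k\to\infty}\,(\gamma_k+s_k)<1/2 .
\]
So Fredholmness depends on how the oscillations of the jump are aligned, scale by
scale, with those of the weight. It cannot be read from the set of limit values of
the jump together with the indices of powerlikeness of $w$.
\end{example}

\end{document}
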